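\documentclass{elsarticle}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\Rel}{Rel}
\DeclareMathOperator{\Mat}{Mat}
\newcommand{\FR}{\mathsf{R}}
\newcommand{\cov}{\mathrel{\triangleleft}}

\begin{document}
\title{Kleene algebras and the subreducts of action algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{keyword}
Kleene algebra, action algebra, residuation, subreduct, Horn theory,
finite axiomatizability
\end{keyword}

\begin{abstract}
  An action algebra is a Kleene algebra whose multiplication has
  residuals. Every $*$-continuous Kleene algebra embeds into one, and
  residuals yield no new equations between regular expressions. We
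  prove that there are nevertheless Kleene algebras which embed into
  no action algebra, so that action logic is not conservative over the
  Horn theory of Kleene algebra. We also prove that the defect has no
  finite repair: no set of universal axioms in finitely many
  variables, all valid for binary relations on finite sets, guarantees
  such an embedding. In particular, the Kleene algebra subreducts of
  action algebras are not finitely axiomatizable.
\end{abstract}

\maketitle

\section{Introduction}

Kleene algebras and action algebras are two responses to the fact that
the equations between regular expressions have no finite basis
\cite{Redko,Conway}. Kozen's Kleene algebras keep the operations of
regular expressions and admit two implications, the induction rules,
among the axioms \cite{Kozen94}. Pratt's action algebras also have the
two residuals of multiplication, and with these the induction rules
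can be replaced by finitely many equations \cite{Pratt}. Both classes
satisfy exactly the equations of regular languages in their common
signature. They have been compared ever since they were introduced;
see in particular \cite{KozenAction,Jipsen}.

A Kleene algebra need not have residuals, and the basic question in
this comparison is whether they can always be added: \emph{does every
Kleene algebra embed into an action algebra?} The answer is positive
for all the usual models. It is also positive if one forgets the star,
or retains only its equational properties
(Remark~\ref{rem:ideals}). To our knowledge the general question has
remained unanswered.

We answer it in the negative, and we show that the answer stays
negative however Kozen's axioms are strengthened by finitely many
sound rules. For each $k\geq 1$ we write down a quasi-equation
$\Phi_k$, without residuals, that holds in all action algebras. We
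then construct a Kleene algebra that refutes $\Phi_k$ although it
satisfies every universal sentence in fewer than $k$ variables that is
valid for relations on finite sets (Theorem~\ref{thm:main}).

The two subsections below place the question among the known results
on embeddings and on Horn theories. Section~\ref{sec:prelim} recalls
the standard facts that we use. Section~\ref{sec:results} contains the
construction and its consequences, and Section~\ref{sec:discussion}
describes what is left open.

\subsection{Embeddings and $*$-continuity}

A Kleene algebra is \emph{$*$-continuous} if $xa^*y$ is always the
supremum of the elements $xa^ny$. Such an algebra embeds into a
complete one in which multiplication distributes over all joins
\cite{Conway,Kozen90}, and the latter has residuals. This covers all
algebras of languages, all algebras of relations and all finite Kleene
algebras.

There are Kleene algebras that are not $*$-continuous \cite{Kozen90}.
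This does not decide the question, because there are also action
algebras that are not $*$-continuous; Kuznetsov \cite{Kuznetsov} gives
an explicit example. An obstruction has to be a finitary consequence
of residuation, and a counterexample has to violate that consequence
while respecting both induction rules.

\subsection{Embeddings and Horn logic}

The Kleene algebras that embed into action algebras form a
quasivariety. The embedding question therefore asks whether residuals
can always be eliminated from a proof of one regular equation from
finitely many others.

The closest earlier results concern semantically defined classes.
Kozen showed that the Horn theory of the $*$-continuous Kleene
algebras is not finitely axiomatizable \cite{Kozen96}, and later that
it is $\Pi^1_1$-complete \cite{Kozen02}. In the signature with
residuals, Buszkowski separated induction from $*$-continuity by a
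complexity argument \cite{Buszkowski}, and Andr\'eka, Mikul\'as and
N\'emeti showed that algebras of relations admit no finitely
axiomatizable analogue of Kozen's class \cite{AMN}. In our case both
Horn theories are recursively enumerable, so they cannot be separated
by showing that one of them is not.

We follow instead the pattern of the theorems of Monk \cite{Monk} and
J\'onsson \cite{Jonsson} on relation algebras, and look for
non-embeddable algebras whose small subalgebras are well behaved. Our
algebras are quotients of algebras of matrices over finite groups.
Finite groups already govern the failure of a finite basis for the
regular equations \cite{Conway}; here the relevant parameter is their
number of generators.

\section{Preliminaries}\label{sec:prelim}

The material on Kleene algebras in this section is in \cite{Kozen94},
and that on ultraproducts is in \cite[Chapter V]{BS}.

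\subsection{Kleene algebras and action algebras}

An idempotent semiring is ordered by putting $x\leq y$ when $x+y=y$,
so inequations are a special case of equations.

\begin{definition}
  A \emph{Kleene algebra} is an algebra
  $\langle K;+,\cdot,{}^*,0,1\rangle$ whose star-free reduct is an
  idempotent semiring and which satisfies $1+xx^*\leq x^*$,
  $1+x^*x\leq x^*$ and the \emph{induction rules}
  \[ xy\leq y \Rightarrow x^*y\leq y, \qquad
     yx\leq y \Rightarrow yx^*\leq y. \]
  An \emph{action algebra} is a Kleene algebra with two further
  operations $/$ and $\backslash$ such that
  \[ x\leq z/y \iff xy\leq z \iff y\leq x\backslash z. \]
  It is an \emph{action lattice} if it also has binary meets.
\end{definition}

Subalgebras, embeddings and sentences always refer to the signature
$+,\cdot,{}^*,0,1$. We put $x^+=xx^*$.

\begin{proposition}\label{prop:basic}
  The following hold in every Kleene algebra.
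  \begin{enumerate}
  \item $x^*$ is the least $z$ with $1+x+zz\leq z$, and
    $x^*=1+x^+=(1+x)^*$.
  \item $x^+$ is the least $z$ with $x+zz\leq z$, and $x^+=x^*x$.
  \item If $zx\leq yz$, then $zx^*\leq y^*z$.
  \end{enumerate}
\end{proposition}

\begin{proposition}[\cite{Kozen94}]\label{prop:matrices}
  The $n\times n$ matrices over a Kleene algebra $K$ form a Kleene
  algebra $\Mat_n(K)$ under the usual sum and product. The entries of
  $X^*$ are given by fixed terms in the entries of $X$. In particular,
  \[ \begin{pmatrix} x&y\\0&z\end{pmatrix}^{\!*}
    =\begin{pmatrix} x^*&x^*yz^*\\0&z^*\end{pmatrix}. \]
\end{proposition}

\subsection{Relations on finite sets}

The binary relations on a set $X$ form an action lattice $\Rel(X)$, in
which sum, product and star are union, composition and reflexive
transitive closure.

\begin{definition}
  $\FR$ is the class of Kleene algebras that satisfy every universal
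  sentence valid in $\Rel(X)$ for all finite $X$.
\end{definition}

Equivalently, $\FR$ consists of the algebras that embed into an
ultraproduct of algebras $\Rel(X)$ with $X$ finite
\cite[Section V.2]{BS}. Thus $\FR$ is closed under subalgebras and
ultraproducts, and all its members embed into action lattices.

For a group $G$, let $\mathcal P(G)$ be the Kleene algebra of all
subsets of $G$, with union, elementwise product, and
$W^*=\bigcup_{n\geq0}W^n$.

\begin{proposition}\label{prop:R}
  If $G_1,G_2,\dotsc$ are finite groups, then
  $\prod_m\mathcal P(G_m)\in\FR$. If $K\in\FR$, then
  $\Mat_n(K)\in\FR$.
\end{proposition}
\begin{proof}
  The map $W\mapsto\{(g,gw)\mid g\in G,\ w\in W\}$ embeds
  $\mathcal P(G)$ into $\Rel(G)$. The map
  $(r_m)_m\mapsto(r_1\sqcup\dotsb\sqcup r_m)_m$ induces an embedding
  of $\prod_m\Rel(G_m)$ into any non-principal ultraproduct of the
  algebras $\Rel(G_1\sqcup\dotsb\sqcup G_m)$. This gives the first
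  claim. For the second, $\Mat_n$ preserves embeddings and commutes
  with ultraproducts by Proposition~\ref{prop:matrices}, and
  $\Mat_n(\Rel(X))\cong\Rel(\{1,\dotsc,n\}\times X)$.
\end{proof}

\section{Kleene algebras with no residuated extension}
\label{sec:results}

\begin{definition}\label{def:phi}
  For $k\geq1$, let $\Phi_k$ be the quasi-equation in the $2k+3$
  variables $a_1,\dotsc,a_k,b_1,\dotsc,b_k,s,t,u$ whose premises are
  \begin{equation}\label{eq:premises}
    u\leq s,\qquad u\leq b_iu,\qquad b_is\leq sb_i,\qquad
    a_itsb_i\leq ts \qquad (1\leq i\leq k)
  \end{equation}
  and whose conclusion is
  \begin{equation}\label{eq:conclusion}
    (a_1+\dotsb+a_k)^*\,tu\leq ts.
  \end{equation}
\end{definition}

To see what $\Phi_k$ says, take a word $w=a_{i_1}\dotsm a_{i_n}$ and
put $w'=b_{i_n}\dotsm b_{i_1}$. The premises give
\[ wtu\leq wtw'u\leq wtw's\leq wtsw'\leq ts, \]
so $\Phi_k$ holds in every $*$-continuous Kleene algebra. In this
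computation all of $w'$ is produced before any letter of $w$ is
consumed. A residual allows us to bound all the intermediate products
$wtw'$ by a single element.

\begin{lemma}\label{lem:sound}
  Every action algebra satisfies $\Phi_k$ for all $k\geq1$.
\end{lemma}
\begin{proof}
  Assume \eqref{eq:premises}, and put $a=a_1+\dotsb+a_k$ and
  $r=(ts)/s$. Then $t\leq r$ and $rs\leq ts$. For each $i$ we have
  \[ a_irb_is\leq a_irsb_i\leq a_itsb_i\leq ts, \]
  so $a_irb_i\leq r$, and hence $a_iru\leq a_irb_iu\leq ru$. Summing
  over $i$ gives $a(ru)\leq ru$. By induction,
  $a^*tu\leq a^*ru\leq ru\leq rs\leq ts$.
\end{proof}

We will refute $\Phi_k$ in an algebra obtained by imposing covers on a
member of $\FR$. To carry the operations over, we check that the covers
are stable under them. This is the technique used for dcpo algebras by
Jung, Moshier and Vickers \cite{JMV}, and for canonical extensions by
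Gehrke and Vosmaer \cite{GV}. It accounts for equations but not for
implications, which is why the next definition has a second condition.

\begin{definition}\label{def:stable}
  Let $F$ be a subalgebra of a Kleene algebra $T$. Let
  $\mathcal E\subseteq T$ be a non-empty, upward directed set of
  elements $e$ satisfying $1\leq e=ee$. We call $\mathcal E$
  \emph{stable over $F$} if for all $x\in F$ and $e\in\mathcal E$,
  \begin{itemize}
  \item[(S1)] there is $e'\in\mathcal E$ with $ex\leq xe'$, and
  \item[(S2)] $ex\leq e+xe$.
  \end{itemize}
  For $x,y\in F$ we say that $y$ \emph{covers} $x$, and write
  $x\cov y$, if $x\leq ye$ for some $e\in\mathcal E$. We write
  $x\approx y$ if $x\cov y$ and $y\cov x$.
\end{definition}

\begin{lemma}\label{lem:Te}
  Let $T$ be a Kleene algebra and let $e\in T$ satisfy $1\leq e=ee$.
  Then
  \[ T_e=\{x\in T\mid ex\leq xe\} \]
  is a subalgebra of $T$, and the map $x\mapsto xe$ from $T_e$ to $T$
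  preserves $0$, $+$, $\cdot$ and ${}^+$.
\end{lemma}
\begin{proof}
  Clearly $T_e$ contains $0$ and $1$ and is closed under sums and
  products. It is closed under star by
  Proposition~\ref{prop:basic}.3. The map preserves $0$ and $+$ by
  distributivity. For $x,y\in T_e$ we have
  $xye\leq xeye\leq xyee=xye$, so it preserves products.

  In particular $(x^+e)(x^+e)=x^+x^+e\leq x^+e$. Since also
  $xe\leq x^+e$, Proposition~\ref{prop:basic}.2 gives
  $(xe)^+\leq x^+e$. Conversely,
  $x^+e=x^*xe\leq(xe)^*xe=(xe)^+$.
\end{proof}

\begin{lemma}\label{lem:quotient}
  If $\mathcal E$ is stable over $F$, then $\approx$ is a congruence
  of $F$ and $F/{\approx}$ is a Kleene algebra. Its order is given by
  $[x]\leq[y]\iff x\cov y$.
\end{lemma}
\begin{proof}
  The relation $\cov$ contains $\leq$. Any two elements
  $e,e'\in\mathcal E$ have an upper bound $e''\in\mathcal E$, and then
  $e'e\leq e''$. It follows that $\cov$ is transitive, and that
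  $x+y\cov z$ if and only if $x\cov z$ and $y\cov z$. Hence addition
  is monotone for $\cov$.

  Let $x,y,z\in F$ and suppose that $x\leq ye$ with $e\in\mathcal E$.
  Then $zx\leq zye$, and by (S1) there is $e'\in\mathcal E$ with
  $xz\leq yez\leq yze'$. So $zx\cov zy$ and $xz\cov yz$. By (S2) we
  have $1+y\in T_e$, and hence $y^*=(1+y)^*\in T_e$. By
  Lemma~\ref{lem:Te} the element $y^*e$ is idempotent. It lies above
  $1$ and $x$, so $x^*\leq y^*e$ by Proposition~\ref{prop:basic}.1.
  Thus $x^*\cov y^*$.

  All operations are therefore monotone for $\cov$, and $\approx$ is a
  congruence. Moreover, $[x]\leq[y]$ means $x+y\approx y$, which is
  equivalent to $x\cov y$.

  The quotient satisfies every equation of $F$, so only the induction
  rules remain to be checked. If $xy\leq ye$, then $x(ye)\leq ye$, and
  induction in $T$ gives $x^*y\leq x^*ye\leq ye$. If $yx\leq ye$, then
  (S2) gives
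  \[ (ye)x\leq ye+yxe\leq ye, \]
  and induction in $T$ gives $yx^*\leq yex^*\leq ye$.
\end{proof}

Condition (S1) allows $e'$ to be larger than $e$. On a subalgebra where
this freedom is not needed, the quotient stays close to $T$.

\begin{lemma}\label{lem:local}
  Let $\mathcal E$ be stable over $F$, and let $S$ be a subalgebra of
  $F$ such that
  $\mathcal E_S=\{e\in\mathcal E\mid S\subseteq T_e\}$ is cofinal in
  $\mathcal E$. Let $[S]$ be the image of $S$ in $F/{\approx}$. Then
  there is an injective map from $[S]$ to an ultrapower of $T$ that
  preserves $0$, $+$, $\cdot$ and ${}^+$.
\end{lemma}
\begin{proof}
  The sets $\{e\in\mathcal E_S\mid e\geq e_0\}$, for
  $e_0\in\mathcal E$, have the finite intersection property. Let $U$
  be an ultrafilter on $\mathcal E_S$ containing them, and define
  \[ h\colon S\to T^{\mathcal E_S}/U,\qquad
     h(x)=(xe)_{e\in\mathcal E_S}/U. \]
  By Lemma~\ref{lem:Te}, $h$ preserves the four operations. If
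  $x\leq ye_0$, then $xe\leq ye_0e\leq ye$ for all $e\geq e_0$ in
  $\mathcal E_S$, so $h(x)\leq h(y)$. Conversely, if $h(x)\leq h(y)$,
  then $x\leq xe\leq ye$ for some $e\in\mathcal E_S$, so $x\cov y$.
  Hence $h(x)=h(y)$ if and only if $x\approx y$, and $h$ induces the
  required map.
\end{proof}

The map just constructed need not preserve $1$. We correct this by
adjoining a new unit, as one does for rings. For a non-trivial Kleene
algebra $K$, put
\[ K^\sharp=\{\langle\iota,x\rangle\mid \iota\in\{0,1\},\ x\in K\},
   \qquad\text{where }
   \langle\iota,x\rangle=
   \begin{pmatrix}\iota&x\\0&\iota+x\end{pmatrix}. \]

\begin{lemma}\label{lem:unit}
  Let $K$ and $L$ be non-trivial Kleene algebras.
  \begin{enumerate}
  \item $K^\sharp$ is a subalgebra of $\Mat_2(K)$.
  \item If $h\colon K\to L$ is injective and preserves $0$, $+$,
    $\cdot$ and ${}^+$, then
    $\langle\iota,x\rangle\mapsto\langle\iota,h(x)\rangle$ is an
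    embedding of $K^\sharp$ into $L^\sharp$.
  \item If $\Phi_k$ fails in $K$, then it fails in $K^\sharp$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  The zero and identity matrices are $\langle0,0\rangle$ and
  $\langle1,0\rangle$. Matrix arithmetic and
  Proposition~\ref{prop:matrices} give
  \begin{align*}
    \langle\iota,x\rangle+\langle\kappa,y\rangle
      &=\langle\iota+\kappa,\,x+y\rangle,\\
    \langle\iota,x\rangle\langle\kappa,y\rangle
      &=\langle\iota\kappa,\,\iota y+\kappa x+xy\rangle,\\
    \langle\iota,x\rangle^*&=\langle1,x^+\rangle.
  \end{align*}
  These formulas prove (1) and (2). They also show that
  $x\mapsto\langle0,x\rangle$ is an order-embedding which preserves
  sums and products, and that
  $\langle0,a\rangle^*\langle0,y\rangle=\langle0,a^*y\rangle$. This
  map therefore takes a counterexample to $\Phi_k$ to another one,
  proving (3).
\end{proof}

The last ingredient is a supply of groups in which the loss of one
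generator leaves only a very small subgroup.

\begin{lemma}\label{lem:groups}
  For all $k,m\geq1$ there are a finite group $G$ generated by $k$
  elements and an integer $N\geq2$ such that $|G|>N^m$, while every
  subgroup of $G$ generated by $k-1$ elements has order at most $N$.
\end{lemma}
\begin{proof}
  For $k=1$, take $N=2$ and a cyclic group of order $2^m+1$. Let
  $k\geq2$ and let $p$ be a prime. For a group $A$, let $V(A)$ be the
  subgroup generated by all commutators and all $p$th powers. Let
  $A_r$ be the free group of rank $r\geq1$, and put
  $B_r=A_r/V(V(A_r))$. The subgroup $V(A_r)$ has index $p^r$, so by
  Schreier's index formula \cite[Chapter I]{LS} it is free of rank
  $1+(r-1)p^r$. Consequently
  \[ |B_r|=p^{\lambda(r)},\qquad \lambda(r)=r+1+(r-1)p^r. \]
  The group $V(V(B_k))$ is trivial, so every homomorphism
  $A_{k-1}\to B_k$ factors through $B_{k-1}$. Hence every subgroup of
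  $G=B_k$ generated by $k-1$ elements has order at most
  $N=|B_{k-1}|$. As polynomials in $p$, $\lambda(k)$ has degree $k$ and
  $\lambda(k-1)$ has degree at most $k-1$. For large $p$ we thus have
  $\lambda(k)>m\lambda(k-1)$, that is, $|G|>N^m$.
\end{proof}

We now fix $k\geq1$. For each $m\geq1$ choose $G_m$ and $N_m$ as in
Lemma~\ref{lem:groups}, and put
\[ Q=\prod_{m\geq1}\mathcal P(G_m),\qquad T=\Mat_5(Q). \]
Then $T\in\FR$ by Proposition~\ref{prop:R}. We regard the group
$\Gamma=\prod_mG_m$ as a subset of $Q$, identifying its elements with
sequences of singletons. Choose $g_1,\dotsc,g_k\in\Gamma$ whose $m$th
components generate $G_m$ for every $m$. Every submonoid of a finite
group is a subgroup, so
\begin{equation}\label{eq:top}
  (g_1+\dotsb+g_k)^*=\top,\qquad\text{where }\top=(G_m)_m.
\end{equation}

Call $D\in Q$ \emph{thin} if there is an integer $d\geq0$ such that
$|D_m|\leq N_m^d$ for all $m$. Every element of $\Gamma$ is thin.
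Products of thin elements are thin, and so are sums, because
$N_m\geq2$. The element $\top$ is not thin, because $|G_m|>N_m^m$.

For $q\in Q$, let $qE_{ij}\in T$ be the matrix with entry $q$ in
position $(i,j)$ and $0$ elsewhere. We write $E_{ij}$ for $1E_{ij}$ and
$I$ for the identity matrix.

\begin{definition}\label{def:F}
  Let $F=F_0\cup F_1$, where
  \begin{itemize}
  \item $F_0$ consists of the $X\in T$ whose fourth row is zero;
  \item $F_1$ consists of the $X\in T$ whose fourth row is
    $(0,0,0,1,0)$ and for which $X_{55}\geq g$ for some $g\in\Gamma$.
  \end{itemize}
  Let $e_D=I+DE_{54}$ and
  $\mathcal E=\{e_D\mid D\in Q\text{ is thin}\}$.
\end{definition}

\begin{lemma}\label{lem:F}
  With this notation:
  \begin{enumerate}
  \item $F$ is a subalgebra of $T$;
  \item $\mathcal E$ is stable over $F$;
  \item if a subalgebra $S$ of $F$ is generated by fewer than $k$
    elements, then $\mathcal E_S$ is cofinal in $\mathcal E$.
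  \end{enumerate}
\end{lemma}
\begin{proof}
  (1) We have $0\in F_0$, $I\in F_1$ and
  $F_i+F_j\subseteq F_{\max(i,j)}$. Let $X,Y\in F$. If $X\in F_0$, then
  $XY\in F_0$. If $X\in F_1$, then $XY$ has the same fourth row as
  $Y$. Since $(XY)_{55}\geq X_{55}Y_{55}$, it follows that
  $F_1F_j\subseteq F_j$. Finally, $X^*$ is the union of the powers of
  $X$, taken in each entry and each component. These powers lie in $F$
  and include $I$, so $X^*\in F_1$.

  (2) Since $(DE_{54})(DE_{54})=0$, we have $I\leq e_D=e_De_D$. The set
  $\mathcal E$ is directed because thin elements are closed under sums.
  The matrix $(DE_{54})X$ is zero outside its fifth row, and that row
  is $D$ times the fourth row of $X$. Hence
  \begin{equation}\label{eq:left}
    e_DX=\begin{cases} X&\text{if }X\in F_0,\\
                       X+DE_{54}&\text{if }X\in F_1.\end{cases}
  \end{equation}
  In both cases $e_DX\leq e_D+X$, which gives (S2). Multiplying on the
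  other side, we have for every $D'\in Q$
  \begin{equation}\label{eq:right}
    Xe_{D'}\geq X+(X_{55}D')E_{54}.
  \end{equation}
  If $X\in F_0$, then $e_DX\leq Xe_D$. If $X\in F_1$, choose
  $g\in\Gamma$ below $X_{55}$ and put $D'=g^{-1}D$. Then $D'$ is thin
  and $X_{55}D'\geq D$, so $e_DX\leq Xe_{D'}$ by \eqref{eq:left} and
  \eqref{eq:right}. This gives (S1).

  (3) Let $X_1,\dotsc,X_n$ generate $S$, where $n<k$. For each $j$
  with $X_j\in F_1$, choose $h_j\in\Gamma$ below $(X_j)_{55}$. Let
  $H_m$ be the subgroup of $G_m$ generated by the $m$th components of
  these elements. Then $|H_m|\leq N_m$, so $H=(H_m)_m$ is thin.

  Let $D$ be thin. Then $HD$ is thin and $e_{HD}\geq e_D$. If
  $X_j\in F_1$, then
  \[ (X_j)_{55}HD\geq h_jHD=HD, \]
  so $e_{HD}X_j\leq X_je_{HD}$ by \eqref{eq:left} and
  \eqref{eq:right}. The same inequality holds if $X_j\in F_0$. By
  Lemma~\ref{lem:Te} the subalgebra generated by the $X_j$ is contained
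  in $T_{e_{HD}}$, that is, $e_{HD}\in\mathcal E_S$.
\end{proof}

\begin{lemma}\label{lem:fails}
  The Kleene algebra $F/{\approx}$ refutes $\Phi_k$.
\end{lemma}
\begin{proof}
  Consider the matrices
  \begin{gather*}
    a_i=g_iE_{11},\qquad
    b_i=E_{22}+g_i^{-1}E_{33}+E_{44}+g_i^{-1}E_{55},\\
    s=E_{24}+E_{35},\qquad t=E_{12}+E_{13},\qquad u=E_{24}.
  \end{gather*}
  The $b_i$ lie in $F_1$ and the others lie in $F_0$. Three of the
  premises \eqref{eq:premises} already hold in $F$:
  \[ u\leq s,\qquad b_iu=u,\qquad
     b_is=E_{24}+g_i^{-1}E_{35}=sb_i. \]
  Furthermore $tu=E_{14}$ and $ts=E_{14}+E_{15}$, so that
  \begin{equation}\label{eq:tse}
    ts\,e_D=(1+D)E_{14}+E_{15}.
  \end{equation}
  Since $g_i$ is thin and
  \[ a_itsb_i=g_iE_{14}+g_ig_i^{-1}E_{15}=g_iE_{14}+E_{15}
     \leq ts\,e_{g_i}, \]
  we have $a_itsb_i\cov ts$. So all the premises hold in
  $F/{\approx}$.

  By \eqref{eq:top}, the left side of \eqref{eq:conclusion} is
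  \[ (a_1+\dotsb+a_k)^*E_{14}=(g_1+\dotsb+g_k)^*E_{14}=\top E_{14}. \]
  If $ts$ covered this element, then \eqref{eq:tse} would give
  $\top=1+D$ for some thin $D$. That is impossible, because $1+D$ is
  thin and $\top$ is not.
\end{proof}

\begin{theorem}\label{thm:main}
  For every $k\geq1$ there is a Kleene algebra $K_k$, generated by
  $2k+3$ elements, such that
  \begin{enumerate}
  \item $K_k$ refutes $\Phi_k$, and so embeds into no action algebra;
  \item every subalgebra of $K_k$ generated by fewer than $k$ elements
    belongs to $\FR$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  By Lemmas~\ref{lem:quotient}, \ref{lem:F} and \ref{lem:fails},
  $K=F/{\approx}$ is a Kleene algebra that refutes $\Phi_k$; in
  particular it is non-trivial. By Lemma~\ref{lem:unit}, $K^\sharp$ is
  also a Kleene algebra that refutes $\Phi_k$. Let $K_k$ be the
  subalgebra of $K^\sharp$ generated by the $2k+3$ elements of a
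  counterexample. Then (1) follows from Lemma~\ref{lem:sound}.

  For (2), take elements $\langle\iota_j,[X_j]\rangle$ of $K_k$, for
  $1\leq j\leq n$ with $n<k$, and let $S$ be the subalgebra of $F$
  generated by the $X_j$. The given elements lie in the subalgebra
  $[S]^\sharp$ of $K^\sharp$, so it suffices to show that
  $[S]^\sharp\in\FR$. By Lemmas~\ref{lem:F}.3 and \ref{lem:local}, there
  are an ultrapower $T'$ of $T$ and an injective map $[S]\to T'$ that
  preserves $0$, $+$, $\cdot$ and ${}^+$. By Lemma~\ref{lem:unit},
  $[S]^\sharp$ embeds into $\Mat_2(T')$. Since $T\in\FR$, we have
  $T'\in\FR$, and hence $\Mat_2(T')\in\FR$ by
  Proposition~\ref{prop:R}.
\end{proof}

The case $k=1$ already settles the question from the introduction.

\begin{corollary}\label{cor:conservative}
  Not every Kleene algebra embeds into an action algebra. The
  quasi-equation
  \[ u\leq s\ \ \&\ \ u\leq bu\ \ \&\ \ bs\leq sb\ \ \&\ \ atsb\leq ts
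     \quad\Longrightarrow\quad a^*tu\leq ts \]
  holds in all action algebras but not in all Kleene algebras.
\end{corollary}

Letting $k$ vary shows that no finite strengthening of the axioms can
close the gap.

\begin{theorem}\label{thm:nfa}
  Let $\mathsf C$ be a class of Kleene algebras which contains $\FR$
  and satisfies $\Phi_k$ for all $k$. Then
  \begin{enumerate}
  \item for every $n$, the universal sentences in at most $n$ variables
    that are valid in $\mathsf C$ all hold in some Kleene algebra which
    lies outside $\mathsf C$ and embeds into no action algebra;
  \item $\mathsf C$ is not finitely axiomatizable in first-order logic.
  \end{enumerate}
  This applies to the Kleene algebras that embed into action algebras,
  to those that embed into action lattices, and to the quasivarieties
  generated by the $*$-continuous Kleene algebras, by the finite Kleene
  algebras, and by the algebras $\Rel(X)$.
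\end{theorem}
\begin{proof}
  A failure of a universal sentence in $n$ variables takes place in a
  subalgebra generated by $n$ elements. By Theorem~\ref{thm:main}, for
  $k>n$ the algebra $K_k$ therefore satisfies every such sentence that
  is valid in $\FR$. It refutes $\Phi_k$, and (1) follows.

  Let $L$ be a non-principal ultraproduct of the $K_k$. Each universal
  sentence valid in $\FR$ holds in all but finitely many $K_k$, and
  hence in $L$. So $L\in\FR\subseteq\mathsf C$, although no $K_k$ lies
  in $\mathsf C$. The complement of a finitely axiomatizable class is
  closed under ultraproducts, which proves (2).

  Each of the five listed classes contains $\Rel(X)$ for finite $X$ and
  is closed under isomorphisms, subalgebras and ultraproducts, so it
  contains $\FR$. The first two satisfy every $\Phi_k$ by
  Lemma~\ref{lem:sound}. The other three are generated by
  $*$-continuous algebras, which satisfy every $\Phi_k$ by the
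  computation following Definition~\ref{def:phi}.
\end{proof}

\begin{remark}
  The proof of Lemma~\ref{lem:sound} uses only the residual $/$. Let
  $K_1^{\mathrm{op}}$ be $K_1$ with its multiplication reversed. The
  product $K_1\times K_1^{\mathrm{op}}$ refutes $\Phi_1$, as one sees by
  giving every variable the second coordinate $0$, and it is isomorphic
  to its own opposite. It therefore embeds into no Kleene algebra that
  has even one of the two residual operations.
\end{remark}

\begin{remark}\label{rem:ideals}
  The obstruction lies entirely in the induction rules. The operations
  of a Kleene algebra $K$ are monotone, so they extend to
  Scott-continuous operations on the lattice of ideals of $K$, and every
  inequation of $K$ remains valid there
  (\cite[Proposition 4.2]{JMV}; see also \cite[Section 2]{GV}). The
  extended multiplication preserves finite and directed joins in each
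  argument, so it has residuals. Thus every Kleene algebra embeds into
  a complete residuated lattice with a star satisfying all the regular
  equations. Theorem~\ref{thm:main} shows that no residuated extension
  of $K_k$ satisfies the induction rules as well.
\end{remark}

\section{Discussion}\label{sec:discussion}

Kleene algebras and action algebras are both finitely axiomatized, and
they prove the same regular equations. When hypotheses are allowed,
however, the consequences of Pratt's axioms in the language of regular
expressions cannot be captured by finitely many sound rules in that
language. The reason is visible in Lemma~\ref{lem:F}. A rule with $n$
variables involves only $n$ of the group elements by which the covers
are translated, whereas a single residual accounts for any number of
them at once. For $*$-continuous algebras, Theorem~\ref{thm:nfa}
strengthens the result of \cite{Kozen96} by excluding infinite
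universal axiomatizations in finitely many variables, whether or not
they are recursively enumerable.

We have not given an axiomatization of the subreducts of action
algebras. The sentences $\Phi_k$ and their mirror images are necessary
conditions, and we do not claim that they are sufficient.

We also leave open whether every commutative Kleene algebra embeds into
an action algebra. The sentences $\Phi_k$ give no obstruction in that
case. Indeed, assume \eqref{eq:premises} in a commutative Kleene
algebra, and put $a=\sum_ia_i$ and $c=\sum_ia_ib_i$. Then $ua\leq cu$
and $cts\leq ts$, so Proposition~\ref{prop:basic}.3 and induction give
$a^*tu\leq c^*tu\leq c^*ts\leq ts$. A commutative counterexample would
therefore require a different consequence of residuation.

\end{document}
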